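# Spectral multipliers of the Kohn Laplacian in ℂ²: the exponent Q/2, and the sharp exponent 3/2 for strictly pseudoconvex domains

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $M$ be the boundary of a smooth bounded pseudoconvex domain in $\mathbb C^2$ of finite maximal type $m$, and put $Q=m+2$. Fix a smooth positive measure on $M$ and a nonvanishing tangential $(0,1)$ field $\bar Z=X_1+iX_2$. The Kohn Laplacian is $\Box_b=\bar Z^*\bar Z$. For $F:[0,\infty)\to\mathbb C$ continuous on $(0,\infty)$, set
$$\|F\|_{q,s}=|F(0)|+\sup_{r>0}\|\psi\,F(r\,\cdot)\|_{L^q_s(\mathbb R)},$$
where $0\ne\psi\in C_c^\infty(0,\infty)$ is fixed.

**Previous results.** Street [St, Theorem 2.8] proved that $F(\Box_b)$ is bounded on $L^p$, $1<p<\infty$, if $\|F\|_{2,s}<\infty$ for some $s>(Q+1)/2$. He expected $s>Q/2$ to suffice [St, Remark 2.10]. General methods based on volume doubling [DOS, KU] reach $Q/2$ only with the stronger norm $\|F\|_{\infty,s}$, unless a Plancherel estimate is supplied.

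For the sphere, Martini [Ma], building on [CCMS], obtained $s>3/2$ and weak type $(1,1)$. He also proved that on no such $M$ does an order $s<3/2$ suffice for all $p$, even with the norm $\|F\|_{\infty,s}$ [Ma, Theorem 1.4]. Related results in other settings appear in [CCHL, Zh]. To my knowledge, Street's exponent has remained the best one for his norm on general $M$, even in the strictly pseudoconvex case.

**Theorem 1.** For every such $M$, every $s>Q/2$ and $1<p<\infty$,
$$\|F(\Box_b)\|_{L^1\to L^{1,\infty}}+\|F(\Box_b)\|_{L^p\to L^p}\le C\|F\|_{2,s}.$$

**Theorem 2.** If $M$ is strictly pseudoconvex, the same estimate holds for every $s>3/2$.

Theorem 1 proves the statement Street expected and adds the weak type endpoint. Theorem 2 lowers his exponent $5/2$ to $3/2$, which is optimal by [Ma]. Neither theorem assumes any symmetry.

Half the topological dimension is the sharp exponent for many subelliptic operators [MMN, HY]. It is not the answer here in general.

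**Theorem 3.** For even $m\ge4$, the domain
$$\Omega_m=\{(z,w):\ z\neq0,\ |w-e^{i\log|z|^2}|^2+(\log|z|^2)^m<1\}$$
is bounded, real analytic and pseudoconvex of type $m$. With surface measure and a suitable normalization of $\bar Z$, an estimate $\|F(\Box_b)\|_{p\to p}\le C\|F\|_{\infty,s}$ forces $s\ge\frac{m-1}2|\frac1p-\frac12|$.

Thus for $m\ge4$ the best exponent valid for all domains of type $m$ lies between $\max(\frac32,\frac{m-1}4)$ and $\frac{m+2}2$. It grows linearly in $m$ and exceeds $3/2$ when $m\ge 8$. I do not determine its exact value.

## 2. Preliminaries

We write $k=m-2$, and $\|\cdot\|$ denotes the $L^2$ norm. Real fields in the span of $X_1,X_2$ are called horizontal, and $D^\gamma$ is a word of length $|\gamma|$ in a horizontal frame. A quantity is *negligible* if it is $O(\lambda^{-N})$ for every $N$.

We use Glaeser's inequality: $|g'|^2\le2\|g''\|_\infty\, g$ for $g\ge0$ on $\mathbb R$. In particular, square roots of nonnegative smooth functions are locally Lipschitz.

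### 2.1. Known facts

Let $\rho$ be the control distance, with balls $\mathbb B(p,r)$ of volume $V(p,r)$. By [NSW], for $r\lesssim1$,
$$V(p,r)\approx r^2\Lambda(p,r),\qquad \Lambda(p,r)=\sum_{j=2}^m\Lambda_j(p)r^j\gtrsim r^m.$$
Here $\Lambda_j$ is the size of the transversal components of the commutators of length $j$.

The operator
$$\mathcal D=\begin{pmatrix}0&\bar Z^*\\ \bar Z&0\end{pmatrix}$$
is essentially self-adjoint, and $\mathcal D^2=\Box_b\oplus\bar Z\bar Z^*$. The group $e^{is\mathcal D}$ solves a symmetric hyperbolic system. It is therefore bounded on each Sobolev space $L^2_a(M)$, uniformly for $|s|\le1$, and it has finite propagation speed for $\rho$ [CM].

We use three facts from [St, §3 and §7]. The Szegő projection is a Calderón–Zygmund operator. Zero is isolated in the spectrum of $\Box_b$. Finally, for $\phi\in C_c^\infty(0,\infty)$, the kernel $\mathcal K$ of $\phi(\Box_b/\lambda^2)$ satisfies
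$$|D_{p'}^\gamma D_p^{\gamma'}\mathcal K(p',p)|\lesssim_N \lambda^{|\gamma|+|\gamma'|}V(p,1/\lambda)^{-1}(1+\lambda\rho(p,p'))^{-N}.\tag{1}$$

Put $H=\mathcal D/\lambda$. Then (1) also holds for $\chi(H)$ when $\chi\in C_c^\infty(\mathbb R\setminus0)$. Indeed, its entries are operators $\phi(\Box_b/\lambda^2)$, possibly composed with $\bar Z/\lambda$ on the left and $\bar Z^*/\lambda$ on the right.

### 2.2. Reduction to an L¹ estimate

Fix even $\chi,\chi_1,\chi_2\in C_c^\infty(\mathbb R\setminus0)$ with $\chi=1$ on $[1/2,2]$, $\chi_1\chi=\chi$ and $\chi_2\chi_1=\chi_1$. For $p\in M$ let $u=\chi(H)(\delta_p,0)$.

Let $\mathcal G_T$ consist of the functions $G(\xi)=\int_{-T}^T\hat G(s)e^{is\xi}ds$ with $\|\hat G\|\le1$. They satisfy $\|G\|_\infty\le\|\hat G\|_1\lesssim T^{1/2}$.

**Proposition 4.** Let $s_0=3/2$ if $m=2$, and $s_0=Q/2$ otherwise. For every $\epsilon>0$, uniformly in $p$, $\lambda\gtrsim1$, $T\ge1$ and $G\in\mathcal G_T$,
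$$\|G(H)u\|_1\lesssim_\epsilon T^{s_0+\epsilon}.$$

Finite propagation speed, (1), and Cauchy–Schwarz on dyadic annuli give
$$\int_{\rho(\cdot,p)>r}|G(H)u|\lesssim_N(\lambda r)^{-N}\qquad(r\ge CT/\lambda).\tag{2}$$

*Proof of Theorems 1 and 2, given Proposition 4.* Let $\|F\|_{2,s}\le1$ with $s>s_0$. Apart from $F(0)$ times the Szegő projection, $F(\Box_b)$ is the first diagonal entry of $\sum_\lambda F_\lambda(H)$. Here $\lambda\gtrsim1$ is dyadic, and the $F_\lambda$ are even, supported in $1/2\le|\xi|\le2$, and bounded in $L^2_s$.

A dyadic decomposition of the Fourier transform gives $F_\lambda=C\sum_{T\ge1}T^{-s}G_T$ with $G_T\in\mathcal G_T$. By Proposition 4 and (2), the corresponding kernels satisfy, for some $c>0$,
$$\int_{\rho(\cdot,p)\geq r}|\mathcal K_\lambda(\cdot,p)|\lesssim(1+\lambda r)^{-c}\qquad(r\ge0).$$
Since $F_\lambda=F_\lambda\chi$, the case $r=0$ and (1) also give
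$$\|\mathcal K_\lambda(\cdot,p)-\mathcal K_\lambda(\cdot,p')\|_1\lesssim\lambda\rho(p,p').$$
Summing in $\lambda$ yields Hörmander's integral condition. Weak type $(1,1)$ follows from [CW], and the $L^p$ bounds follow by interpolation and duality. ∎

Proposition 4 is trivial for bounded $\lambda$, so we assume $\lambda$ is large. By (2), it suffices to bound the $L^1$ norm on
$$\mathbb B=\mathbb B(p,C\delta),\qquad \delta=\min(T/\lambda,1).$$

### 2.3. Charts and packets

Straightening a horizontal field gives coordinates in which the horizontal plane is spanned by
$$X=\partial_x,\qquad Y=\partial_y+A\partial_t.$$
Put $B=A_x$. Then $[X,Y]=B\partial_t$, $[X,g\partial_t]=(Xg)\partial_t$ and $[Y,g\partial_t]=(Yg-A_tg)\partial_t$. Hence
$$\Lambda(\cdot,r)\approx\sum_{|\gamma|\le k}r^{|\gamma|+2}|D^\gamma B|.\tag{3}$$
We also have the pointwise bound
$$|\partial_t^Nf|\lesssim\Lambda(\cdot,1/\lambda)^{-N}\sum_{|\gamma|\le mN}\lambda^{-|\gamma|}|D^\gamma f|.\tag{4}$$
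To see this at a given point, choose a commutator $X_I=g\partial_t$ of length $j\le m$ with $\lambda^{-j}|g|\approx\Lambda(\cdot,1/\lambda)$ there. At that point $|D^\gamma g|\lesssim\lambda^{|\gamma|}|g|$ for all $\gamma$, by (3) and $\Lambda\gtrsim\lambda^{-m}$. Now expand $(g^{-1}X_I)^N$.

A chart is *adapted to $p$* if $p=0$ and $A(0,y,t)=0$. This can be arranged by a translation and a change $t\mapsto t'(y,t)$, which multiplies $B$ by a positive function. Our charts arise in this way from finitely many fixed ones, so all constants are uniform. In a chart we multiply functions by the square root of the density and use Lebesgue measure.

A *$\mu$-packet* is a function $\lambda^2\mu\,U(\lambda x,\lambda y,\mu t)$, with $U$ in a bounded subset of $\mathcal S(\mathbb R^3)$. Its norm is $O(n)$, where
$$n=n_\mu=\lambda\mu^{1/2}.$$
We always have $\mu\ge\lambda$, and we suppress the negligible errors caused by cutting off to the chart. Put $\mu_p=1/\Lambda(p,1/\lambda)\lesssim\lambda^m$.

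**Lemma 5.** In an adapted chart, $u$ is a $\mu_p$-packet. Given $\mu_0\ge\lambda$, we can write $u=\sum_\mu u_\mu$, over $\mu=\mu_0,2\mu_0,\dots$, with the following properties.

- $\|u_{\mu_0}\|\lesssim n_{\mu_0}$, and $u_{\mu_0}$ is a $\mu_0$-packet if $\mu_0\lesssim\mu_p$.
- For $\mu>\mu_0$ and each $N$, $(1+\mu/\mu_p)^Nu_\mu$ is a $\mu$-packet with $t$-frequencies in $\mu/2\le|\tau|\le2\mu$. Moreover $\|D^\gamma u_\mu\|\lesssim\lambda^{|\gamma|}n_\mu$.

*Proof.* Since $Y=\partial_y$ on $x=0$, (3) gives $|\partial_x^i\partial_y^jB(0)|\lesssim r^{-i-j-2}\Lambda(p,r)$. Taylor's formula has two consequences.

First, $|A|\lesssim\Lambda(p,r)/r+r|t|$ when $|x|,|y|\lesssim r$. By Gronwall's inequality, for small $r$,
$$\mathbb B(p,r)\subset\{|x|,|y|\lesssim r,\ |t|\lesssim\Lambda(p,r)\}.\tag{5}$$

Second, in the variables $(\lambda x,\lambda y,\mu t)$ the field $Y/\lambda$ becomes $\partial_y+\mathsf A\partial_t$, where
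$$\mathsf A(x,y,t)=\mu\lambda^{-1}A(x/\lambda,y/\lambda,t/\mu).\tag{6}$$
Each derivative of $\mathsf A$ is bounded by $1+\mu/\mu_p$ times a fixed polynomial.

For $\mu=\mu_p$, these facts, (1), (4) and volume doubling show that $u$ is a packet. The other claims follow on multiplying its Fourier transform in $t$ by a smooth dyadic partition of unity. ∎

## 3. Proof of Proposition 4 for m = 2

Fix a contact form with Reeb field $\mathcal R$. Use a Darboux chart centred at $p$, in which the form is $dt-x\,dy$. Then $A=x$, $\mathcal R=\partial_t$ and $\mu_p\approx\lambda^2$.

Each smooth real function $f$ on $M$ defines a contact field $W_f=f\mathcal R+V_f$, with $V_f$ horizontal. In the chart, $V_f=(Yf)X-(Xf)Y$. The bracket of $W_f$ with a horizontal field is horizontal.

Let $0\le\zeta\le1$ be a cutoff in the chart, equal to 1 near $p$, and put
$$f_1=\zeta\cdot(2t-xy),\qquad f_2=1-\zeta.$$
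Near $p$, $W_{f_1}=x\partial_x+y\partial_y+2t\partial_t$. If $d$ denotes Riemannian distance to $p$, the coefficients of $V_{f_1}$ and $V_{f_2}$ are $O(d)$.

Call $v$ *localized* if $v=\chi_2(H)v$. For such $v$, (1) and Schur's test give
$$\|X_jv\|\lesssim\lambda\|v\|,\qquad \|dX_jv\|\lesssim\lambda\|dv\|+\|v\|.\tag{7}$$
Thus, for $W\in\{\mathcal R,W_{f_1},W_{f_2}\}$, the operators $[W,H]\chi_2(H)$ and $\chi_2(H)[W,H]$ are uniformly bounded. So is $[W,\chi_1(H)]$, by Duhamel's formula applied to each factor of $\chi_1=\chi_1\chi_2$. Also $\|[d,H]\|\lesssim1/\lambda$.

Let $v=\chi_1(H)u'$, where $u'$ is any $\mu$-packet. These bounds give
$$\|v\|+\lambda\|dv\|+\|W_{f_i}v\|\lesssim n.\tag{8}$$

**Step 1: spectral clusters.** We use Mourre's differential inequality method [Mo]. Let $W=W_{f_1}$. Near $p$ we have $[X,W]=X$, $[Y,W]=Y$, and $W$ vanishes at $p$. Hence $[H,W]=H+E$, where by (7)
$$\|Ev'\|\lesssim\|dv'\|+\lambda^{-1}\|v'\|$$
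for localized $v'$.

Divide $v$ by $n$ for the moment. For $\xi\in\operatorname{supp}\chi_1$ and $1/\lambda\le\varepsilon\le1$, put
$$z=\xi+i\varepsilon,\qquad R=(H-z)^{-1},\qquad g(\varepsilon)=\langle Rv,v\rangle.$$
Then $\|Rv\|^2=\|R^*v\|^2=\operatorname{Im}g/\varepsilon$. Commuting $d$ through $R$ gives $\|dRv\|\lesssim(\lambda\varepsilon)^{-1}(1+\|Rv\|)$. Since
$$zR^2=-R-[R,W]-RER$$
and $g'=i\langle R^2v,v\rangle$, we obtain
$$|g'|\lesssim\big(\varepsilon^{-1/2}+\lambda^{-1}\varepsilon^{-2}\big)(1+|g|).$$
As $|g(1)|\lesssim1$, Gronwall's inequality gives $|g(1/\lambda)|\lesssim1$.

Undoing the normalization, the spectral measure of $v$ gives mass $O(n^2/\lambda)$ to every interval of length $1/\lambda$. For a partition of $\mathbb R$ into such intervals $I$ and $G\in\mathcal G_T$,
$$\sum_I\sup_I|G|^2\lesssim\lambda\|G\|^2+\|G\|\|G'\|\lesssim\lambda+T.$$
Therefore
$$\|G(H)v\|\lesssim\mathcal N:=(1+T/\lambda)^{1/2}n\qquad(G\in\mathcal G_T).\tag{9}$$

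**Step 2: weights.** Duhamel's formula gives
$$[W,G(H)]=i\int_{-T}^Te^{irH}[W,H]G_r(H)\,dr,\qquad G_r(\xi)=\int_r^{T\operatorname{sgn}r}\hat G(s)e^{i(s-r)\xi}ds,$$
and $G_r\in\mathcal G_T$. Apply this with $W=d,\ W_{f_i},\ \mathcal R$. By (8) and (9),
$$\lambda\|dG(H)v\|+\|W_{f_i}G(H)v\|+\|[\mathcal R,G(H)]v\|\lesssim T\mathcal N.$$
Since $f_i\mathcal R=W_{f_i}-V_{f_i}$, (7) gives $\|f_i\mathcal RG(H)v\|\lesssim T\mathcal N$. Commuting $\mathcal R$ to the right,
$$\|f_iG(H)\chi_1(H)\mathcal Ru'\|\lesssim T\mathcal N.\tag{10}$$

**Step 3: summation.** Apply Lemma 5 with $\mu_0=\lambda/\delta$, and put $v_\mu=G(H)\chi_1(H)u_\mu$, so that $G(H)u=\sum v_\mu$. Since $|\mathbb B|\approx\delta^4$, (9) gives
$$\|v_{\mu_0}\|_{L^1(\mathbb B)}\lesssim(\lambda\delta)^{3/2}(1+T/\lambda)^{1/2}\lesssim T^{3/2}.$$

For $\mu>\mu_0$, the frequency condition gives $\mu u_\mu=\mathcal Ru'+O_{L^2}(n)$ for a $\mu$-packet $u'$. The error comes from the density. By (9) and (10),
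$$\|\omega v_\mu\|\lesssim\mathcal N,\qquad \omega=1+\mu(|f_1|+|f_2|)/T.$$
We have $\int_{\mathbb B}\omega^{-2}\lesssim\delta^2T/\mu$. Indeed, where $\zeta\ge1/2$ we integrate first in $t$. The remaining set meets $\mathbb B$ only if $\delta\gtrsim1$, and there $\omega^{-2}\lesssim T/\mu$. Thus
$$\|v_\mu\|_{L^1(\mathbb B)}\lesssim\lambda\delta\,T^{1/2}(1+T/\lambda)^{1/2}\lesssim T^{3/2}.$$
There are $O(\log(2+T))$ terms with $\mu\le\lambda^2$, and the others decay geometrically. This proves Proposition 4 for $m=2$. ∎

## 4. Two lemmas

From now on $K=\lambda^\epsilon$, with $\epsilon$ small. Implicit constants and degrees of polynomials may depend on $\epsilon$. Exponents $C$ in $K^C$ depend only on $m$.

The first lemma says that a nonnegative polynomial with a long channel of small values varies slowly wherever it is small.

**Lemma 6.** Let $P(x,y)$ be a real polynomial of bounded degree, monic of even degree $k\ge2$ in $x$, with roots $r_j(y)$. Put
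$$[P](x,y)=\prod_j(1+|x-r_j(y)|)\approx\sum_{j=0}^k|\partial_x^jP(x,y)|.$$
Let $1\le\sigma\le\lambda$ and $\ell\ge1$. Assume:

(a) $P\ge-1$ for real $|x|\le\lambda$, $|y|\le1$.

(b) For each $y\in[1/2,1]$, the roots are $O(\sigma^{1/2})$, and $[P](x,y)\lesssim\sigma$ for some $x$.

(c) $|P(x,0)|\lesssim\sigma$ for $x\in[-\ell,\ell]$.

Then, for complex $|x|\le4\ell$ and $|y|\le1/(2\sigma)$,
$$|P(x,y)-P(x,0)|\lesssim K^k\sigma^2|y|/\ell.$$

*Proof.* By (c) and monicity, $\ell\lesssim\sigma^{1/k}$. Bounds for polynomials of bounded degree extend from $[1/2,1]$ to the complex disc $\Delta=\{|y|<2\}$. Applied to the coefficients of $P$, this shows that the roots are $O(\sigma^{1/2})$ throughout $\Delta$.

If $k=2$, then $|P|\lesssim\sigma$ for $|x|\le4\ell$ and $y\in\Delta$, and Cauchy's estimate finishes the proof. Assume $k\ge4$, and put $D=\sigma^{2/k}\le\sigma^{1/2}$.

*A majority of the roots form a cluster.* For any collection of disjoint pairs of indices, $\prod|r_i-r_j|\le[P](x,y)$ for all $x$. The squares of all these products are the roots of a monic polynomial whose coefficients are polynomials in $y$ of bounded degree. Extending the coefficient bounds given by (b), we obtain
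$$\prod|r_i-r_j|\lesssim\sigma\quad\text{on }\Delta\text{, for every collection of disjoint pairs.}\tag{11}$$

Fix $y\in\Delta$, and join two indices if the roots are more than $C_1D$ apart. If every index had degree at least $k/2$, the graph would have a Hamiltonian cycle by Dirac's theorem, and hence a perfect matching. For large $C_1$ this contradicts (11). So some $k/2+1$ roots have mutual distances at most $2C_1D$.

Choose a smooth radial $\phi\ge0$ on $\mathbb C$, equal to 1 for $|z|\le2C_1$ and to 0 for $|z|\ge3C_1$. For each set $I$ of $k/2+1$ indices, let $c_I$ be the mean of the corresponding roots. Put
$$\omega_I=\prod_{i,j\in I}\phi\Big(\frac{r_i-r_j}D\Big),\qquad c(y)=\frac{\sum_I\omega_Ic_I}{\sum_I\omega_I}.$$
The denominator is at least 1. Any two sets $I$ intersect, so $|r_i-c|\lesssim D$ whenever $i\in I$ and $\omega_I\ne0$.

The roots much farther than $D$ from $c$ can be paired with distinct roots of the cluster. By (11), the product of their distances to $c$ is $O(\sigma)$. Since $D^k\le D^{k-1}\sigma=\sigma^3/D$, it follows that
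$$|P(x,y)|\lesssim\Big(1+\frac{|x-c(y)|}D\Big)^k\frac{\sigma^3}D\qquad(x\in\mathbb C,\ y\in\Delta).\tag{12}$$

*A holomorphic centre.* Off a finite set, the roots are locally holomorphic, and
$$|\bar\partial c|\lesssim\sum_{i,j}|(r_i-r_j)'|\,\mathbf 1_{\{|r_i-r_j|\le3C_1D\}}.$$
The differences $r_i-r_j$ are algebraic of bounded degree, so they take almost every value $O(1)$ times. The area formula gives $\|\bar\partial c\|_{L^2(\Delta)}\lesssim D$.

Let $r$ be $c$ minus the Cauchy transform of $\mathbf 1_\Delta\bar\partial c$. By Young's inequality,
$$\|r-c\|_{L^a(\Delta)}\lesssim_aD\qquad(1\le a<\infty).$$
The function $r$ is square integrable and holomorphic off a finite set, hence holomorphic on $\Delta$. It is real on the real axis, because $c(\bar y)=\overline{c(y)}$. The mean value property gives $|r|\lesssim\sigma^{1/2}$ for $|y|\le3/2$.

The coefficients of $P$ are $O(\sigma^{k/2})$, so (c) gives $[P](0,y)\lesssim\sigma$ for $|y|\le\sigma^{-k}$. Since $k/2+1$ roots lie within $O(D)$ of $c$, this forces $|c|\lesssim D$ on that small disc. Average $r$ over it and take $a=2k/\epsilon$. We get $|r(0)|\lesssim D\sigma^{2k/a}\le KD$.

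*Conclusion.* Put $\tilde P(x,y)=P(x+r(y)-r(0),y)$ and $N_0=K^k\sigma^3/D$. Fix $x\in[-\ell,\ell]$. By (12), $\int_\Delta|\tilde P(x,\cdot)|\lesssim N_0$. As $\tilde P$ is holomorphic, $|\tilde P|\lesssim N_0$ for $|y|\le1$.

For real $y$, the function $\tilde P+1$ is nonnegative by (a), and it is $O(\sigma)$ at $y=0$. Glaeser's inequality gives $|\partial_y\tilde P(x,0)|\lesssim(\sigma N_0)^{1/2}$. Since $\ell\lesssim D^{1/2}$, for complex $|y|\le1/(2\sigma)$ we obtain
$$|\tilde P(x,y)-P(x,0)|\lesssim(\sigma N_0)^{1/2}|y|+N_0|y|^2\lesssim K^k\sigma^2|y|/\ell.$$
The difference is a polynomial in $x$, so this bound extends to complex $|x|\lesssim\ell$.

Finally, $|r(y)-r(0)|\lesssim\sigma^{1/2}|y|\le1$, and $|\partial_xP(x,0)|\lesssim\sigma/\ell$ for $|x|\lesssim\ell$. Undoing the translation therefore costs only $O(\sigma^{3/2}|y|/\ell)$. ∎

The second lemma is a quantitative form of spectral averaging, following [Mo, CHM].

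**Lemma 7.** Let $L_s\ge0$, for $s$ in a bounded open interval, be closed forms with a common domain, $C^2$ in $s$ in the form norm. Let $E\approx1$ and $0<\theta\le1$, and suppose
$$\pm\dot L_s,\ \pm\ddot L_s\lesssim L_s+1,\qquad \dot L_s\ge\theta\big(\tfrac32L_s-\tfrac12E\big).$$
If $s\mapsto f_s$ is $C^1$ with compact support, then for all $\varepsilon>0$,
$$\int\|\mathbf 1_{[E-\varepsilon,E+\varepsilon]}(L_s)f_s\|^2ds\lesssim\theta^{-3}\varepsilon\int(\|f_s\|^2+\|\dot f_s\|^2)\,ds.$$

*Proof.* We may assume that $\varepsilon\le\theta$ and that the last integral equals 1. Put $S=e^{-\theta s}(L_s-E)$. Then $\dot S\gtrsim\theta(L+1)$, so $R=(S-i\varepsilon\dot S)^{-1}$ exists by Lax–Milgram.

Let $g(\varepsilon)=\int\langle Rf,f\rangle ds$. Taking imaginary parts,
$$\mathcal E:=\int\big(\|(L+1)^{1/2}Rf\|^2+\|(L+1)^{1/2}R^*f\|^2\big)ds\lesssim\frac{|g|}{\theta\varepsilon}.$$
As $|g|\le\mathcal E^{1/2}$, this gives $|g(\theta)|\lesssim\theta^{-2}$.

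We have $\partial_\varepsilon R=-i\partial_sR-\varepsilon R\ddot SR$. Integration by parts in $s$ yields
$$|g'|\lesssim\mathcal E^{1/2}+\varepsilon\mathcal E\lesssim\big(|g|/(\theta\varepsilon)\big)^{1/2}+|g|/\theta.$$
By Gronwall's inequality, $|g|\lesssim\theta^{-2}$ on $(0,\theta]$. Applying the spectral projection to $f=SRf-i\varepsilon\dot SRf$ bounds the required integral by $C\varepsilon^2\mathcal E\lesssim\theta^{-3}\varepsilon$. ∎

## 5. Proof of Proposition 4 for m > 2

For $T\ll\lambda$ we use the thinness of the most degenerate region. For larger $T$ there are two alternatives. Either the wave is trapped in a small box, or Lemma 6 applies and yields a spectral cluster estimate.

### 5.1. Normal form

Cauchy–Schwarz and (1) give
$$\|G(H)u\|_{L^1(\mathbb B)}^2\lesssim T\,V(p,\delta)/V(p,1/\lambda).$$
This is $O(T^Q)$ if $\Lambda_m(p)\delta^m\le C\sum_{j<m}\Lambda_j(p)\delta^j$. Taking $C$ large, we may therefore assume that $\Lambda(p,\delta)\lesssim\delta^m$, and that $p$ lies in a small fixed neighbourhood of a point $p_0$ of type $m$.

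At $p_0$, horizontal derivatives of $B$ of order less than $k$ vanish. Since $[X,Y]=B\partial_t$, those of order $k$ form a symmetric tensor, which is nonzero by (3). So we can choose $X$ with $X^kB(p_0)\ne0$. By pseudoconvexity we may take $B\ge0$, and then $k$ is even.

Malgrange's preparation theorem gives
$$B=\kappa q,\qquad \kappa>0,\qquad q=x^k+\sum_{j<k}c_j(y,t)x^j,$$
with smooth coefficients. After shrinking the chart, $q\ge0$ for all real $x$. Translate $x$ by a function of $(y,t)$ to make $c_{k-1}=0$, and then adapt the chart to $p$. The form above persists, and **$c_{k-1}$ is constant**.

Writing $r_j$ for the roots of $q$, define
$$\beta(x,y,t)=\sup_{|x'-x|\le1/\lambda}q(x',y,t)\approx\sum_j\lambda^{-j}|\partial_x^jq|\approx\prod_j(\lambda^{-1}+|x-r_j|).$$
Then $\sqrt\beta$ is uniformly Lipschitz in the chart. By (3),
$$\Lambda:=\Lambda(\cdot,1/\lambda)\gtrsim\lambda^{-2}\beta.\tag{13}$$

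### 5.2. Short times

Suppose $T\le c\lambda$, with $c$ so small that $\mathbb B$ lies in the chart. By (1), (4), doubling and Schur's test,
$$\|\chi_1(H)f\|_{L^2_a}\lesssim\|\Lambda^{-a}f\|$$
for $a=0,1$, and hence for $a=1/3$ by interpolation.

Let $v=e^{isH}u$ with $|s|\le T$. Duality, Sobolev boundedness of the group, and the fact that $u$ is a $\mu_p$-packet give
$$\|\Lambda^{1/3}v\|^2\lesssim\|v\|_{L^2_{-1/3}}^2\lesssim\|u\|_{L^2_{-1/3}}^2\lesssim\lambda^2\mu_p^{1/3}\lesssim\lambda^{2+m/3}.$$
Since $2k/3>1$, (5), (13) and Hölder's inequality give
$$\int_{\mathbb B}\Lambda^{-2/3}\lesssim\delta^{m+1}\lambda^{4/3}\int_{\mathbb R}(\lambda^{-1}+|x|)^{-2k/3}dx\lesssim\delta^{m+1}\lambda^{2m/3-1}.$$
Thus $\|v\|_{L^1(\mathbb B)}\lesssim T^{(m+1)/2}$. Integration against $\hat G$ gives the bound $T^{Q/2}$.

### 5.3. Long times: the dichotomy

Enlarging $T$ by a constant factor, we may now assume $T\ge\lambda$. Apply Lemma 5 with $\mu_0=K^2\lambda^{m-1}$. The first piece contributes $O(T^{1/2}n_{\mu_0})=O(KT^{Q/2})$, and the pieces with $\mu>K\mu_p$ are negligible. For each of the $O(\log\lambda)$ remaining pieces it suffices to prove
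$$\|G(H)\chi_1(H)u_\mu\|_1\lesssim K^CT^{Q/2}.\tag{14}$$

Fix such a $\mu$ and put
$$\sigma=K^2\lambda^m/\mu,\qquad h=\sigma^{1/2}\lambda^{-k/2},\qquad w=\sigma^{1/2}/\lambda.$$
Then
$$K\lesssim\sigma\le\lambda,\qquad h\le w,\qquad \mu h\ge\lambda^2,\qquad \beta(p)\lesssim\lambda^2/\mu_p\le h^2/K.$$

We claim that
$$\text{where }\beta\le h^2:\qquad |x|+\max_j|r_j|\lesssim w,\qquad |A|\lesssim w^{k+1}.\tag{15}$$
At such a point, $|\partial_x^jq|\lesssim\sigma\lambda^{j-k}\le w^{k-j}$ for $j\le k-2$. Expanding $q(x\pm w,y,t)\ge0$ gives $|kx+c_{k-1}|\lesssim w$. This also holds at $p$, and $c_{k-1}$ is constant, so $|x|\lesssim w$. Now $|\partial_x^jq|\lesssim w^{k-j}$ for every $j\le k$. This bounds the roots and $A=\int_0^xB$, proving (15).

One of the following holds.

**Case A.** There are $y_\pm\in\pm[\frac1{2K},\frac1K]$ such that $\beta(x,y_\pm,0)>h^2$ for all $x$.

**Case B.** For every $y$ in one of these two intervals, say the positive one, some $x$ satisfies $\beta(x,y,0)\le h^2$.

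### 5.4. Case A: trapping

Let $v=v(s)=e^{isH}u_\mu$. Then $\|\mathcal D^Nv\|\lesssim\lambda^Nn$, and $v-u_\mu$ is orthogonal to $\ker\mathcal D$. Decompose $v-u_\mu$ dyadically in the spectrum of $\mathcal D$ and apply (1) at each scale. Uniformly in $s$, we obtain
$$\|X_jv\|\lesssim\lambda n,\qquad |D^\gamma v|\lesssim\lambda^{|\gamma|+C},\tag{16}$$
with the exponent $C$ independent of $\gamma$.

Let $\Psi=1-\phi(-i\partial_t/\mu)$, where $\phi\in C_c^\infty(-\frac14,\frac14)$ equals 1 near 0. We apply $\Psi$ after a fixed cutoff to the chart. The commutator with that cutoff contributes negligibly near $p$.

The function $\Psi v$ is negligible where $\beta\ge h^2/4$. Indeed, on a $t$-segment of length $ch$ about such a point, (13) gives $\Lambda\gtrsim K^2/\mu$. By (4) and (16), $|\partial_t^Nv|\lesssim\lambda^C(\mu/K^2)^N$ there. The kernel of $\Psi$ annihilates polynomials and decays rapidly at scale $1/\mu\le h\lambda^{-2}$. Taylor's formula proves the assertion.

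Choose a smooth cutoff $\eta=\eta_1(x)\eta_2(y)\eta_3(t)$, with the natural derivative bounds, as follows:

- $\eta_1=1$ on $|x|\le Cw$, with support in $|x|\le2Cw$;
- $\eta_2=1$ on $[y_-,y_+]$, with support within $ch$ of that interval;
- $\eta_3=1$ on $|t|\le ch$, with support in $|t|\le2ch$.

Take $C$ large and $c$ small. By (15), Case A and the Lipschitz bound for $\sqrt\beta$, both $\eta_1'$ and $\eta_2'$ vanish on $\operatorname{supp}\eta\cap\{\beta<h^2/4\}$. On this set,
$$|X\eta|+|Y\eta|\lesssim|A|/h\lesssim(\sigma/\lambda)^{k/2}\lambda^{-1}\le w.$$
Consequently $\|[\mathcal D,\eta]\Psi v\|\lesssim wn$.

Write $\mathcal D=M_1X+M_2Y+M_3$ with smooth matrices $M_j$. Then
$$[\mathcal D,\Psi]=[M_1,\Psi]X+[M_2,\Psi]Y+M_2[A,\Psi]\partial_t+[M_3,\Psi].$$
On each $t$-line, Schur's test gives $\|[f,\Psi]\|\lesssim\|f_t\|_\infty/\mu$ and $\|[f,\Psi]\partial_t\|\lesssim\|f_t\|_\infty$. Since the chart is adapted, $|A_t|\lesssim|x|$. Hence
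$$\|\eta[\mathcal D,\Psi]v\|\lesssim(\lambda/\mu+w)n\lesssim wn.$$

The function $(1-\eta\Psi)u_\mu$ is negligible, because $u_\mu$ is a packet with $|\tau|\ge\mu/2$, $\lambda w\gtrsim K^{1/2}$ and $\mu h\ge\lambda^2$. Duhamel's formula therefore gives
$$\|(1-\eta\Psi)v(s)\|\lesssim(T/\lambda)wn\qquad(|s|\le T).$$
Also $\|\eta\Psi v\|_1\lesssim(wh)^{1/2}n\le wn$. Since $wn=K\lambda^{m/2}$, we conclude that $\|v(s)\|_1\lesssim KT^{m/2}$. Integrating against $\hat G$ and using the $L^1$ boundedness of $\chi_1(H)$ proves (14).

### 5.5. Case B: a spectral cluster estimate

Put $T_1=K^{-k-9}\lambda/\sigma$. We shall prove, for a small $c>0$,
$$\|G_1(H)\chi_1(H)u_\mu\|\lesssim K^Cn\qquad(G_1\in\mathcal G_{cT_1}).\tag{17}$$
This implies (14). Indeed, split $[-T,T]$ into $O(T/T_1)$ intervals of length $cT_1$. Unitarity of $e^{isH}$ and Cauchy–Schwarz give
$$\|G(H)\chi_1(H)u_\mu\|\lesssim K^C(T/T_1)^{1/2}n\lesssim K^{C'}(T/\lambda)^{1/2}\lambda^{Q/2}\le K^{C'}T^{Q/2}.$$
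Estimate (17) is trivial if $T_1\le K$, so assume $T_1>K$.

**Step 1: a model operator.** Pass to the scaled variables of (6), and normalize $u_\mu$ to its Schwartz profile $U$. The $t$-frequencies now satisfy $1/2\le|\tau|\le2$, and
$$\lambda^{-1}\bar Z=\alpha_1\partial_x+\alpha_2(\partial_y+\mathsf A\partial_t)+\lambda^{-1}\alpha_3,\qquad \partial_x\mathsf A=K^2\sigma^{-1}\kappa\,\lambda^kq.$$
Here the smooth functions $\alpha_j,\kappa,q$ are evaluated at $(x/\lambda,y/\lambda,t/\mu)$.

Let $P$ be the Taylor polynomial in $y$, at 0, of $\lambda^kq(x/\lambda,y/K,0)$. Take its degree so large, depending on $\epsilon$, that the remainder and its derivatives are $O(\lambda^{-10})$ for $|x|\le\lambda$, $|y|\le1$.

Put $a_0(x)=\mathsf A(x,0,0)$. Then $a_0'\approx K^2\sigma^{-1}P(x,0)\ge0$, and $a_0'\lesssim K$ on $[-1,1]$ by the bound on $\beta(p)$. Define $\ell$ by
$$\ell\sup_{|x|\le\ell}a_0'=K^2.$$
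Then $1\le\ell\lesssim\sigma^{1/k}$. By Case B and (15), $P$ satisfies all the hypotheses of Lemma 6.

Fix $0\le\varphi\in C_c^\infty(-2,2)$ equal to 1 on $[-1,1]$. Set
$$b=\varphi(x/\ell)a_0',\qquad a(x)=\int_0^xb,\qquad \tilde Y=\partial_y+a(x)\partial_t.$$
Equivalence of norms on polynomials of degree $k$ gives
$$|b^{(j)}|\lesssim K^2\ell^{-j-1},\qquad |a^{(j)}|\lesssim K(1+|x|)^{k+1},\qquad |a|\gtrsim K^2\ \text{ for }|x|\ge\ell/2.\tag{18}$$

Let $\ell'=\min(\ell,T_1)$. Define $e_1,\dots,e_4$ by multiplying the values at $t=0$ of
$$\alpha_1-\alpha_1(p),\qquad \alpha_2-\alpha_2(p),\qquad \alpha_2(\mathsf A-a_0),\qquad \alpha_3/\lambda$$
by $\varphi(x/\ell')\varphi(y/T_1)$. Then
$$|(\ell'\partial_x)^i(T_1\partial_y)^je_\nu|\lesssim K^{-6}.\tag{19}$$
Only $e_3$ needs comment. By Lemma 6, the variation of $q$ contributes to $\mathsf A-a_0$ at most
$$CK^2\sigma^{-1}\ell\cdot K^k\sigma^2(KT_1/\lambda)/\ell=CK^{-6}.$$
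The variation of $\kappa$ contributes $O(K^2T_1/\lambda)$. Cauchy's estimates handle the derivatives of $P$.

The model operator on $\mathbb R^3$ is
$$\tilde Z=(\alpha_1(p)+e_1)\partial_x+(\alpha_2(p)+e_2)\tilde Y+e_3\partial_t+e_4.$$
Let $\tilde H$ be built from $\tilde Z$ as $\mathcal D$ is from $\bar Z$. It commutes with $\partial_t$, so the condition $1/2\le|\tau|\le2$ is preserved.

**Step 2: comparison with the model.** Let $\tilde v=e^{is\tilde H}U$ for $|s|\le2cT_1$, and write $\nabla=(\partial_x,\tilde Y)$. The ratio $\alpha_2(p)/\alpha_1(p)$ is uniformly nonreal, and $[\partial_x,\tilde Y]=b\partial_t=O(K^2)$. Integration by parts and (19) give
$$\|\nabla f\|\lesssim\|\tilde Hf\|+K\|f\|.\tag{20}$$
Commuting and iterating gives $\|\nabla^Nf\|\lesssim\sum_{j\le N}K^{N-j}\|\tilde H^jf\|$. By (18), $\|\tilde H^jU\|\lesssim K^j$. Hence $\|\nabla^N\tilde v\|\lesssim K^N$.

We also have $\|\partial_y^N\tilde H^j\tilde v\|\lesssim K^{N+j}$ for all $j$, by induction on $N$. Indeed, by (19), $[\partial_y^N,\tilde H]$ is a sum of terms $O(T_1^{-1})\nabla\partial_y^i$ and $O(T_1^{-1})\partial_y^i$ with $i<N$. By (20) and the induction hypothesis, these terms applied to $\tilde H^j\tilde v$ have norm $O(K^{N+j}/T_1)$. Duhamel's formula completes the induction.

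Since $a\partial_t=\tilde Y-\partial_y$, Plancherel's theorem in $(y,t)$ now gives $\|a^N\tilde v\|\lesssim K^N$. By (18), $\tilde v$ is negligible on $|x|\ge\ell/2$.

The model has propagation speed $O(1)$ in $(x,y)$ and $O(K^2)$ in $t$. So, for small $c$, $\tilde v$ is negligible outside half of the box
$$\mathcal B=\{|x|\le\ell',\ |y|\le T_1,\ |t|\le K^2T_1\}.$$
By interpolation, its first derivatives are negligible outside $\mathcal B$.

On $\mathcal B$, the operator $\tilde Z$ is $\lambda^{-1}\bar Z$ with its coefficients frozen at $t=0$. By Lemma 6, $B\lesssim h^2$ on $\mathcal B\cap\{t=0\}$. The unscaled height of $\mathcal B$ is $O(K^2T_1/\mu)=O(h)$, so $B\lesssim h^2$ on all of $\mathcal B$. Glaeser's inequality gives $|B_t|\lesssim h$ in unscaled variables. Therefore
$$|\partial_t\mathsf A|\lesssim\ell h\lambda^{-2}\lesssim\sigma\lambda^{-3},\qquad |\partial_t\alpha_j|\lesssim\mu^{-1}\le\sigma\lambda^{-3}.$$
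The second bound also holds for derivatives of the $\alpha_j$, which occur in the adjoint. Thus $\|(H-\tilde H)\tilde v\|\lesssim K^CT_1\sigma\lambda^{-3}$, and Duhamel's formula gives
$$\|e^{isH}U-\tilde v(s)\|\lesssim K^CT_1^2\sigma\lambda^{-3}\le K^C/\lambda.$$

The Fourier transform of $G_1\chi_1$ has $L^1$ norm $O(\lambda^{1/2})$, and its tail beyond $2cT_1$ is negligible. To prove (17), it now suffices to show that the spectral measure of $\tilde H$ in the state $U$ has density $O(K^C)$ on $\operatorname{supp}\chi_1$.

**Step 3: spectral density of the model.** Take the Fourier transform in $t$, and treat each sign of $\tau$ separately. Write $\alpha_2(p)/\alpha_1(p)=\nu_1+i\nu_2$, so that $|\nu_2|\approx1$.

Replace $y$ by $(y-\nu_1x)/\nu_2$, conjugate by $\exp(i\tau\nu_1\int_0^xa)$, and divide by $\alpha_1(p)$. Without the errors $e_\nu$, the operator becomes
$$Z_0=\partial_x+i(\partial_y+i\nu_2\tau a).$$
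Since $\ell'\le T_1$, the errors still satisfy (19) and are supported in $|x|\lesssim\ell'$, $|y|\lesssim T_1$.

Write $\nu_2\tau=\pm e^s$; the parameter $s$ ranges over a bounded interval. According to the sign, either $Z_0^*Z_0$ or $Z_0Z_0^*$ equals
$$-\partial_x^2-(\partial_y\pm ie^sa)^2+e^sb.$$
In the first case we study $\tilde Z^*\tilde Z$ with datum $U$. In the second we study $\tilde Z\tilde Z^*$ with datum $\tilde ZU$. This suffices, because the second spectral measure is the first multiplied by the spectral variable.

Now dilate $x$ by $e^{\theta s}$ and $y$ by $e^s$, unitarily, with $\theta=K^{-5}$. The unperturbed form becomes
$$L_s^0[f]=e^{2\theta s}\|\partial_xf\|^2+e^{2s}\|Y_sf\|^2+e^s\int b_s|f|^2,$$
where $Y_s=\partial_y\pm ia(e^{-\theta s}x)$ and $b_s=b(e^{-\theta s}x)$. Its domain is $L^2_1(\mathbb R^2)$, since $a$ is bounded.

By (18) and Glaeser's inequality, $|xb|\lesssim K^2$ and $|xb'|\lesssim K\sqrt b$. Hence
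$$\begin{aligned}\dot L_s^0[f]\ge{}&2\theta e^{2\theta s}\|\partial_xf\|^2+2e^{2s}\|Y_sf\|^2+e^s\int b_s|f|^2\\&-C\theta K^2\|Y_sf\|\|f\|-C\theta K\int\sqrt{b_s}\,|f|^2\\ \ge{}&2\theta L_s^0[f]-C\theta^2K^4\|f\|^2.\end{aligned}$$
Also $\pm\dot L_s^0,\ \pm\ddot L_s^0\lesssim L_s^0+1$.

By (19), the errors $e_\nu$ change the form and its first two $s$-derivatives by $O(K^{-6})(L_s^0+1)$. Both $K^{-6}$ and $\theta^2K^4$ equal $\theta/K$. So for large $\lambda$ the full form satisfies the hypotheses of Lemma 7, uniformly for $E\approx1$.

The transformed datum has compact support in $s$. By (18) and the Schwartz bounds on $U$, it and its $s$-derivative have norm $O(K^C)$. Lemma 7 gives the required density bound.

This proves (17) and (14). Since $K\le T^\epsilon$ and $\epsilon$ is arbitrary, Proposition 4 follows, and with it Theorems 1 and 2. ∎

## 6. Proof of Theorem 3

The domain $\Omega_m$ is a finite type version of the Diederich–Fornæss worm [DF]. We construct a wave that runs along its degenerate circle and spreads exponentially in the transversal direction.

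**Geometry.** Put $\xi=\log z^2=x+iy$, with $y\in\mathbb R/4\pi\mathbb Z$. The defining function is
$$r=|w|^2-2\operatorname{Re}(we^{-ix})+x^m.$$
The domain is clearly bounded. On the boundary, $r_{\bar w}$ vanishes only where $x^m=1$, and there $r_x\ne0$. So the boundary is smooth and real analytic.

In the local holomorphic coordinates $(\xi,\omega)$, with $\omega=we^{-i\xi/2}$,
$$e^yr=|\omega|^2-2\operatorname{Re}(\omega e^{-i\xi/2})+x^me^y.$$
This is plurisubharmonic, and strictly so for $x\ne0$. At $x=0$ its null direction $\partial_\xi$ is tangential only if $\omega=0$. So the weakly pseudoconvex set is the circle $x=0$, $w=0$.

With $\omega'=we^{-i\xi}$, the boundary near this circle is $2\operatorname{Re}\omega'=x^me^y+|\omega'|^2e^{-y}$. The leading term $x^m$ is not harmonic, so the type is $m$.

**The operator.** Near the circle write $we^{-ix}=\varrho+i\theta$, with $\varrho=1-\sqrt{1-\theta^2-x^m}$, and use coordinates $(x,y,\theta)$. The field annihilating $\xi$ and $w$ is
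$$\partial_x+i\partial_y+\frac{\theta-i\varrho-\varrho_x}{i+\varrho_\theta}\,\partial_\theta.$$
Normalize $\bar Z$ to agree with this field near the circle up to a unimodular factor. Such a factor does not affect $\Box_b$.

The density of surface measure is independent of $y$. After conjugating by its square root, $\bar Z=Z_0+E$, where
$$Z_0=\partial_x+i(\partial_y-J)+c_0,\qquad J=\theta\partial_\theta+\tfrac12,$$
$$E=(\theta^2g_1+x^{m-1}g_2)\partial_\theta+xg_3+\theta g_4.$$
Here $c_0\in\mathbb C$ and the $g_j(x,\theta)$ are smooth. Since $J$ is skew-adjoint,
$$Z_0^*Z_0=\big(i(\partial_y-J)+\operatorname{Re}c_0\big)^2-(\partial_x+i\operatorname{Im}c_0)^2.$$

**The wave.** Let $\lambda$ be a large integer and $\epsilon>0$ small. Put
$$a=\lambda^{\epsilon-1/2},\qquad \mu=\lambda^{-\epsilon}a^{1-m},\qquad e^S=\lambda^{-\epsilon}\mu,\qquad \lambda'=\lambda-\operatorname{Re}c_0.$$
For a fixed $0\ne g\in C_c^\infty(\mathbb R)$ and $0\le t\le S$, let
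$$v_t=e^{i\lambda y}g(x/a)\,e^{-t/2}g(\mu e^{-t}\theta).$$
Then $\partial_tv_t=-Jv_t$ and $\|v_t\|=\|v_0\|$. With errors measured in $L^2$ relative to $\|v_0\|$,
$$Z_0^*Z_0v_t=\lambda'^2v_t+2i\lambda'Jv_t+O(a^{-2}).$$

On the support of $v_t$, the quantities $|x|$, $|\theta|$ and $\mu|x|^{m-1}$ are $O(\lambda^{-\epsilon})$. So, on functions of this form, each application of $E$ or $E^*$ costs $O(\lambda^{-\epsilon})$, and each application of $Z_0$ or $Z_0^*$ costs $O(\lambda)$. Hence $(\Box_b-Z_0^*Z_0)v_t=O(\lambda^{1-\epsilon})$, and
$$\partial_tv_t=i\,\frac{\Box_b-\lambda'^2}{2\lambda'}\,v_t+O(\lambda^{-\epsilon}).$$

Take $\phi\in C_c^\infty(0,\infty)$ with $\phi(1)=1$, and set
$$F(\nu)=\phi(\nu/\lambda^2)\exp\big(iS(\nu-\lambda'^2)/(2\lambda')\big).$$
We have $S=O(\log\lambda)$ and $\|(\Box_b/\lambda^2-1)v_0\|=o(\|v_0\|)$. Duhamel's formula therefore gives $\|F(\Box_b)v_0-v_S\|=o(\|v_0\|)$. For $p\le2$, pairing with $v_S$ yields
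$$\|F(\Box_b)\|_{p\to p}\gtrsim\frac{\|v_0\|^2}{\|v_0\|_p\|v_S\|_{p'}}\approx e^{S(1/p-1/2)}.$$
Here $e^S=\lambda^{(m-1)(1/2-\epsilon)-2\epsilon}$, whereas $\|F\|_{\infty,s}\lesssim(\lambda\log\lambda)^s$. Let $\lambda\to\infty$ and then $\epsilon\to0$. The case $p>2$ follows by duality. ∎
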